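\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title{The skew Brownian permuton: a short construction by delayed switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga's construction of the skew Brownian permuton rests on strong existence and pathwise uniqueness for the skew perturbed Tanaka equations driven by a Brownian excursion in a quadrant. We give a short proof of this theorem for the full range of parameters.

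Existence and uniqueness both come from one inequality, obtained by applying It\^o's formula to two explicit functions. The solution is the almost sure limit of explicit functionals of the driving path. No weak solution, Yamada--Watanabe theorem, earlier uniqueness theorem for Tanaka-type equations, or estimate for random walks in cones is needed. We then deduce that the skew Brownian permuton is well-defined and that the family contains the biased Brownian separable permuton.
\end{abstract}

\section{Introduction}

\subsection{Limits of random permutations}

A \emph{permuton} is a probability measure on $[0,1]^2$ whose two marginals are Lebesgue measure. Permutons describe the large-scale shape of permutations; see \cite{BFW26} for a survey. Several families of pattern-avoiding permutations have random fractal limits. Separable permutations lead to the Brownian separable permuton \cite{BBFGP18,Maa20}, and Baxter permutations to the Baxter permuton \cite{BM22}.

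Borga \cite{Bor23} placed these limits in one two-parameter family, the \emph{skew Brownian permuton}, which also contains the limits of semi-Baxter and strong-Baxter permutations \cite{Bor22}. The family is built from a stochastic differential equation (SDE) with a discontinuous diffusion coefficient and a local time term. The purpose of this paper is to give a simple proof that this SDE is well posed, and hence that the family exists.

\subsection{The skew Brownian permuton}

\subsubsection{Definitions and construction}\label{sec:defs}

A \emph{Brownian motion of correlation $\rho$} is a planar Brownian motion whose coordinates are standard and have covariation $\rho t$. For $\rho\in(-1,1)$, let $\cE=(X,Y)$ be the \emph{Brownian excursion of correlation $\rho$} in $Q=[0,\infty)^2$. This is the continuous process on $[0,1]$, starting and ending at the origin, whose law is characterized by the following two properties \cite[Section 3]{MS19}.
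\begin{itemize}
\item[(E1)] For each $t\in(0,1)$, the point $\cE(t)$ is a.s.\ in the interior of $Q$.
\item[(E2)] For $0<s<t<1$, given $\cE$ outside $(s,t)$, the path $\cE|_{[s,t]}$ is a Brownian bridge of correlation $\rho$ from $\cE(s)$ to $\cE(t)$, conditioned on the positive-probability event that it stays in $Q$.
\end{itemize}
For $q\in[0,1]$ and $u\in(0,1)$, the \emph{skew perturbed Tanaka equation} started at time $u$ is
\begin{equation}\label{eq:sde}
Z(t)=\int_u^t\one_{\{Z>0\}}\,dY-\int_u^t\one_{\{Z\le0\}}\,dX+(2q-1)L^Z(t),
\qquad
L^Z(t)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_u^t\one_{\{|Z(s)|\le\varepsilon\}}\,ds.
\end{equation}
We write $Z^{(u)}$ for the solution given by Theorem~\ref{thm:main} below.

For $\rho=1$ the processes $Z^{(u)}$ are defined in \cite{Bor23} by a formula. Take a one-dimensional Brownian excursion $e$ on $[0,1]$, and attach to its local minima independent signs $\sigma(\cdot)$, each equal to $+1$ with probability $q$ (see \cite[Section 2.2]{Maa20} for a measurable way to do so). For fixed $0<u<t<1$, the minimum of $e$ on $[u,t]$ is a.s.\ attained at a single point $m(u,t)$, which lies in $(u,t)$. One sets
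\begin{equation}\label{eq:rho1}
Z^{(u)}(t)=\sigma(m(u,t))\,\Big(e(t)-\min_{[u,t]}e\Big).
\end{equation}

\begin{defn}[\cite{Bor23}]
Let $(\rho,q)\in(-1,1]\times[0,1]$. For $x<y$ in $(0,1)$, write $x\prec y$ if $Z^{(x)}(y)<0$, and $y\prec x$ otherwise. The \emph{skew Brownian permuton} is
\[
\mu_{\rho,q}=(\Id,\varphi)_*\Leb,\qquad\text{where}\quad\varphi(t)=\Leb\{x\in(0,1):x\prec t\}.
\]
\end{defn}

\subsubsection{Well-posedness and its consequences}

Let $\cF^{(u)}_t$ be the $\sigma$-algebra generated by $(\cE(s)-\cE(u))_{s\in[u,t]}$ and the null events. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.7]{Bor23}}]\label{thm:main}
Let $\rho\in(-1,1)$ and $q\in[0,1]$. There are continuous processes $Z^{(u)}$ on $[0,1)$, indexed by $u\in(0,1)$, such that $Z^{(u)}$ vanishes on $[0,u]$, is $\cF^{(u)}$-adapted, and has the following properties.
\begin{enumerate}
\item The map $(\omega,u)\mapsto Z^{(u)}$ is jointly measurable.
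\item For all $0<u<r<1$, the process $Z^{(u)}$ a.s.\ solves \eqref{eq:sde} on $[u,r]$.
\item For all $0<u<r<1$, every continuous $\cF^{(u)}$-adapted solution of \eqref{eq:sde} on $[u,r]$ a.s.\ coincides with $Z^{(u)}$ there.
\end{enumerate}
\end{thm}

For completeness we also derive the two results that finish the construction of the family.

\begin{thm}[{\cite[Theorems 1.11 and 1.12]{Bor23}}]\label{thm:permuton}
For every $(\rho,q)\in(-1,1]\times[0,1]$, the measure $\mu_{\rho,q}$ is a.s.\ a permuton. For every $p\in[0,1]$, the permuton $\mu_{1,1-p}$ has the law of the biased Brownian separable permuton of parameter $p$.
\end{thm}

The description of $\mu_{\rho,q}$ by Liouville quantum gravity in \cite{Bor23} is a separate application of Theorem~\ref{thm:main}, and we do not revisit it.

\subsection{Earlier proofs and the present one}

Equation \eqref{eq:sde} was first studied with a Brownian motion as the driving process.
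\begin{itemize}
\item For $q=1/2$, pathwise uniqueness is due to Prokaj \cite{Pro13}, who used excursion theory. The associated flows are studied in \cite{LJR11,CHK18}.
\item Shorter proofs, for coefficients of bounded variation, appear in \cite[Theorem 8.1]{FIKP13} and \cite[Section 5]{BBO11}. They follow Le Gall's method \cite{LG83}, in which one smooths the coefficient and bounds the local times of the convex combinations of two solutions, in order to show that their difference has no local time at zero.
\item The case $\rho=0$ with skewness is treated in \cite[Proposition 2.3]{IK14}.
\end{itemize}
For the excursion, the case $(\rho,q)=(-1/2,1/2)$ is in \cite{BM22}. The general proof in \cite{Bor23} removes the local time by a change of scale and then transforms the noise so that \cite[Theorem 8.1]{FIKP13} applies. It next builds a weak solution from Nakao's theorem \cite{Nak72} and invokes the Yamada--Watanabe theorem \cite{YW71}. Finally it passes to the excursion using limit theorems for random walks in cones \cite{DW15,DW20}.

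We keep the change of scale, which goes back to Harrison and Shepp \cite{HS81}, and the plan of reaching the excursion by a change of measure. The other steps are replaced as follows. Let $R,R'$ be two solutions in the new scale, and let $D=R-R'$. The process $D$ moves only when $R$ and $R'$ have opposite signs. At those times $(R,R')$ is a nondegenerate planar Brownian motion, so its Euclidean norm has a drift at least of order $1/|D|$. That norm has finite mean, and so $\E\int_0^t d\langle D\rangle/|D|$ is finite. This forces $D=0$. The same computation applies to processes that switch between the two noises with a small delay. It shows that these processes converge, and so it also proves existence. The change of measure is read directly from (E2).

Several ingredients are borrowed. The role of $\int d\langle D\rangle/|D|$ is that of \cite{LG83}, and our logarithmic test function is a variant of the one in \cite{YW71}. Logarithmic error bounds for approximations of SDEs with discontinuous coefficients appear in \cite{HT14,NT16}. Delayed switching is the familiar relay with hysteresis. The coalescence and exchangeability arguments of Section~\ref{sec:permuton} are adapted from \cite[Section 5]{BM22} and \cite[Section 3]{Bor23}. What I have not found in earlier work is the use of the norm of $(R,R')$, and the resulting single estimate for both existence and uniqueness.

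\section{The skew perturbed Tanaka equations}

Fix $\rho\in(-1,1)$ and $q\in[0,1]$. Besides It\^o's formula and Doob's inequality, we use the following textbook facts \cite[Chapters VI and VIII]{RY99}.
\begin{itemize}
\item[(a)] Let $S$ be a continuous semimartingale with $S(0)=0$ and $\langle S\rangle(t)=t$. Then $S$ spends zero time at $0$, and the limit $L^S$ in \eqref{eq:sde} exists. It is continuous and nondecreasing, it grows only on $\{S=0\}$, and $|S|=\int\sgn(S)\,dS+L^S$, where $\sgn(0)=0$.
\item[(b)] A continuous martingale $S$ with $S(0)=0$ has local times $\Lambda^x$, with $\Lambda^x$ growing only on $\{S=x\}$. They satisfy $S^+=\int\one_{\{S>0\}}dS+\frac12\Lambda^0$, $\E\Lambda^x(t)=\E|S(t)-x|-|x|$, and $\int_0^t h(S)\,d\langle S\rangle=\int_\R h(x)\Lambda^x(t)\,dx$ for Borel $h\ge0$.
\item[(c)] (Skorokhod's lemma.) Let $w$ be continuous with $w(0)=0$. Then $K(t)=-\min_{[0,t]}w$ is the only continuous nondecreasing function with $K(0)=0$ and $w+K\ge0$ that grows only on $\{w+K=0\}$.
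\item[(d)] An equivalent change of probability preserves semimartingales and stochastic integrals.
\end{itemize}

\subsection{The Brownian motion case}

In this subsection $W=(X,Y)$ is a Brownian motion of correlation $\rho$ on a time interval $[0,T]$, with respect to any filtration satisfying the usual conditions. A \emph{solution} is a continuous adapted process satisfying \eqref{eq:sde} with $u=0$. A map between path spaces is \emph{causal} if, for every $t$, its output up to time $t$ depends only on its input up to time $t$.

\begin{thm}\label{thm:BM}
Any two solutions are indistinguishable. Moreover, there are Borel causal maps $F_n:C(\R_+,\R^2)\to C(\R_+,\R)$, depending only on $q$ and producing paths that start at $0$, such that $F_n(W)$ a.s.\ converges uniformly on $[0,T]$ to a solution.
\end{thm}

Here paths on a bounded interval are extended by a constant. Until the proof of Theorem~\ref{thm:BM}, assume $q\in(0,1)$ and set
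\[
a=1-q,\qquad b=q,\qquad c=\min(a,b),\qquad\lambda=(1-|\rho|)c^2.
\]
The change of scale will turn \eqref{eq:sde} into
\begin{equation}\label{eq:R}
R(t)=a\int_0^t\one_{\{R>0\}}\,dY-b\int_0^t\one_{\{R\le0\}}\,dX.
\end{equation}
We relax this equation by allowing either noise to be used near zero.

\begin{defn}
Let $\delta\in(0,1)$. A \emph{$\delta$-solution} is a process
\[
R(t)=a\int_0^tH\,dY-b\int_0^t(1-H)\,dX,
\]
where $H$ is predictable with values in $\{0,1\}$, $R\ge-\delta$ whenever $H=1$, and $R\le\delta$ whenever $H=0$.
\end{defn}

A $\delta$-solution is a martingale with $c^2\,dt\le d\langle R\rangle\le dt$. A solution of \eqref{eq:R} is a $\delta$-solution for every $\delta$.

There is also an explicit $\delta$-solution, which we call $\Phi_\delta(W)$. Start at $0$ and follow the increments of $-bX$ until the level $\delta$ is hit. Then follow the increments of $aY$ until $-\delta$ is hit, then those of $-bX$ until $\delta$ is hit, and so on. Between two switches, a coordinate of $W$ changes by at least $\delta$. So for every continuous driving path the switching times do not accumulate, and $\Phi_\delta$ is a Borel causal map. The corresponding $H$ is the indicator of the phases driven by $Y$, taken as left-open intervals.

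The theorem follows from three propositions, of which the first is the heart of the paper.

\begin{prop}\label{prop:key}
Any two $\delta$-solutions $R,R'$ satisfy, for $t\le T$,
\[
\E|R(t)-R'(t)|\le3\sqrt\delta+\frac{5\sqrt t}{\lambda\log(1/\delta)}.
\]
\end{prop}

\begin{prop}\label{prop:R}
Let $\delta_n=\exp(-4^n)$. Then $\Phi_{\delta_n}(W)$ a.s.\ converges uniformly on $[0,T]$, and its limit is the unique solution of \eqref{eq:R}.
\end{prop}

\begin{prop}\label{prop:split}
Let $q\in[0,1]$, with the endpoints allowed. For a continuous adapted process $Z$, put $I=\int\one_{\{Z>0\}}dY$ and $J=\int\one_{\{Z\le0\}}dX$. Then $Z$ solves \eqref{eq:sde} if and only if
\begin{equation}\label{eq:split}
Z^+=I+qK,\qquad Z^-=J+(1-q)K
\end{equation}
for some continuous nondecreasing adapted process $K$ that starts at $0$ and grows only on $\{Z=0\}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
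Let $D=R-R'$, and let $A=\{H\ne H'\}$ be the set of times at which the two processes use different noises. Let $\Sigma$ be the instantaneous covariance matrix of $(R,R')$. On $A$, the increments of $(R,R')$ are $(a\,dY,-b\,dX)$, up to exchanging the coordinates. Off $A$, the process $D$ has zero integrands. Since $a+b=1$, this gives
\begin{equation}\label{eq:cov}
\Sigma\ge\lambda\Id\ \text{ on }A,\qquad d\langle D\rangle\le\one_A\,ds.
\end{equation}
We also have
\begin{equation}\label{eq:geom}
|R|+|R'|\le|D|+2\delta\quad\text{on }A.
\end{equation}
Indeed, if $RR'\le0$ then $|R|+|R'|=|D|$. If $RR'>0$ and $H\ne H'$, then one of the two processes lies in $[-\delta,\delta]$, and $|R|+|R'|=|D|+2\min(|R|,|R'|)$.

Consider first $f(x,y)=\sqrt{\delta^2+x^2+y^2}$. This function is smooth and convex, its gradient is bounded, and $\Delta f=2/f-(x^2+y^2)/f^3\ge1/f$. Thus $\tr(\Sigma\,\nabla^2f)\ge0$ at all times. On $A$, by \eqref{eq:cov} and \eqref{eq:geom},
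\[
\tr(\Sigma\,\nabla^2f)(R,R')\ge\frac{\lambda}{f(R,R')}\ge\frac{\lambda}{|D|+3\delta}.
\]
It\^o's formula now yields
\begin{equation}\label{eq:ito1}
\frac\lambda2\,\E\int_0^t\frac{\one_A\,ds}{|D|+3\delta}
\le\E f(R(t),R'(t))-\delta
\le\E\sqrt{R(t)^2+R'(t)^2}\le\sqrt{2t}.
\end{equation}

Consider next $g(x)=(|x|+3\delta)\log\big(1+\frac{|x|}{3\delta}\big)-|x|$. This function is even and $C^2$, with $g(0)=0$, $|g'(x)|\le|x|/(3\delta)$ and $g''(x)=1/(|x|+3\delta)$. Let $M=\E|D(t)|$. By Jensen's inequality, It\^o's formula, \eqref{eq:cov} and \eqref{eq:ito1},
\[
g(M)\le\E g(D(t))=\frac12\,\E\int_0^t\frac{d\langle D\rangle}{|D|+3\delta}\le\frac{\sqrt{2t}}\lambda.
\]
Since $M\le\sqrt t$ by \eqref{eq:cov}, and $\lambda\le1$, we obtain
\[
M\log\Big(1+\frac M{3\delta}\Big)\le g(M)+M\le\frac{5\sqrt t}{2\lambda}.
\]
Either $M\le3\sqrt\delta$, or the logarithm is at least $\frac12\log(1/\delta)$. The claim follows in both cases.
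\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Uniqueness follows by letting $\delta\to0$ in Proposition~\ref{prop:key}.

For existence, let $R_n=\Phi_{\delta_n}(W)$, with associated process $H_n$. Both $R_n$ and $R_{n+1}$ are $\delta_n$-solutions. Doob's inequality and Proposition~\ref{prop:key} give
\[
\P\Big(\sup_{[0,T]}|R_n-R_{n+1}|>2^{-n}\Big)\le2^n\,\E|R_n(T)-R_{n+1}(T)|=O(2^{-n}).
\]
By the Borel--Cantelli lemma, $R_n$ a.s.\ converges uniformly to a continuous adapted process $R$.

By (b), each local time of $R_n$ at time $T$ has mean at most $\E|R_n(T)|\le\sqrt T$. Hence, for every $\eta>0$,
\[
c^2\,\E\Leb\{s\le T:|R_n(s)|<\eta\}\le2\eta\sqrt T.
\]
Fatou's lemma, followed by $\eta\to0$, shows that $R$ a.s.\ spends zero time at $0$. At any time $s$ with $R(s)\ne0$, we have $H_n(s)=\one_{\{R(s)>0\}}$ for all large $n$. Therefore $H_n\to\one_{\{R>0\}}$ in $L^2(ds\otimes\P)$. The It\^o isometry lets us pass to the limit in the definition of a $\delta_n$-solution, which gives \eqref{eq:R}.
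\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Under either condition, $Z$ is a semimartingale with martingale part $I-J$, so $\langle Z\rangle(t)=t$ and (a) applies. Under either condition, the finite variation part of $Z$ moves only on $\{Z=0\}$. Thus (a) gives
\begin{equation}\label{eq:abs}
|Z|=I+J+L^Z.
\end{equation}
If $Z$ solves \eqref{eq:sde}, the half-sum and half-difference of \eqref{eq:abs} and \eqref{eq:sde} are \eqref{eq:split} with $K=L^Z$. Conversely, assume \eqref{eq:split}. Adding its two identities and comparing with \eqref{eq:abs} gives $K=L^Z$. Subtracting them then gives \eqref{eq:sde}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Let $q\in(0,1)$. Consider the sign-preserving homeomorphism $\zeta(x)=x^+/a-x^-/b$, and let $Z=\zeta(R)$. If $Z$ satisfies \eqref{eq:split}, then $R=aZ^+-bZ^-=aI-bJ$, which is \eqref{eq:R}. If $R$ satisfies \eqref{eq:R}, then (b) gives
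\[
R^+=aI+\tfrac12\Lambda^0,\qquad R^-=R^+-R=bJ+\tfrac12\Lambda^0,
\]
which is \eqref{eq:split} with $K=\Lambda^0/(2ab)$. By Propositions~\ref{prop:R} and~\ref{prop:split}, the theorem holds with $F_n=\zeta\circ\Phi_{\delta_n}$.

Let $q=0$. If \eqref{eq:split} holds, then $I=Z^+$ is a nonnegative martingale started at $0$, so it vanishes. Hence $Z\le0$, $J=X$ and $-Z=X+K$. By (c), $Z(t)=\min_{[0,t]}X-X(t)$. Conversely, this process satisfies \eqref{eq:split} with $I=0$ and $J=X$.

Let $q=1$. In the same way $J=Z^-$ vanishes. So $Z\ge0$, and $\Leb\{Z\le0\}=\langle J\rangle(T)=0$. Hence $I=Y$, and $Z(t)=Y(t)-\min_{[0,t]}Y$ by (c). Conversely, this process spends zero time at $0$ by (a), so it satisfies \eqref{eq:split} with $I=Y$ and $J=0$.

In the last two cases we let every $F_n$ be given by the explicit formula for $Z$.
\end{proof}

\begin{rem}
The assumption $|\rho|<1$ entered only through $\lambda>0$. Also, $I-J$ is a standard Brownian motion by L\'evy's theorem, so the solution is a skew Brownian motion of parameter $q$ by \cite{HS81}. We do not use this fact.
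\end{rem}

\subsection{The Brownian excursion case}

\begin{lem}\label{lem:equiv}
For $0<u<r<1$, the law of $(\cE(u+t)-\cE(u))_{t\in[0,r-u]}$ is equivalent to the law $\mathbb W$ of a Brownian motion of correlation $\rho$ on $[0,r-u]$.
\end{lem}

\begin{proof}
Let $k_h(x,y)$ be the transition density in time $h$ of that Brownian motion killed on leaving $Q$. It is the Gaussian density times the probability that the bridge stays in $Q$, so it is positive for $x,y$ in the interior of $Q$.

Choose $s\in(0,u)$ and $v\in(r,1)$, and condition on $\cE(s)=x$ and $\cE(v)=y$. By (E1), these are interior points. By (E2) and the Markov property of Brownian motion, the pair formed by $\cE(u)$ and the path of increments has conditional law
\[
\frac{k_{u-s}(x,z)\;\one_{\{z+w\text{ stays in }Q\}}\;k_{v-r}\big(z+w(r-u),y\big)}{k_{v-s}(x,y)}\;dz\,\mathbb W(dw).
\]
For each continuous $w$, this density is positive when both coordinates of $z$ are large enough. Integrating over $z$, we see that the conditional law of the path has a strictly positive density with respect to $\mathbb W$. It therefore has the same null sets as $\mathbb W$, and so does its average over $(x,y)$.
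\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $u\in(0,1)$ and $t\in[0,1)$, set
\[
Z_n^{(u)}(t)=F_n\big(\cE(u+\cdot)-\cE(u)\big)\big((t-u)^+\big).
\]
This is a measurable function of $(\omega,u)$ with values in the Polish space $C([0,1))$, equipped with locally uniform convergence. Let $Z^{(u)}$ be its limit when the limit exists, and $0$ otherwise. Item 1 follows.

Fix $u<r<1$. By Lemma~\ref{lem:equiv}, there is a probability equivalent to $\P$ under which $\cE(u+\cdot)-\cE(u)$ is a Brownian motion of correlation $\rho$ on $[0,r-u]$. Its completed natural filtration is $\cF^{(u)}_{u+\cdot}$, which thus satisfies the usual conditions. By (d), equation \eqref{eq:sde} has the same meaning under both probabilities. Theorem~\ref{thm:BM} then shows that $Z^{(u)}_n$ a.s.\ converges uniformly on $[u,r]$ to the unique continuous adapted solution. Letting $r\uparrow1$ along a sequence, we find that $Z_n^{(u)}$ a.s.\ converges in $C([0,1))$. Hence $Z^{(u)}$ is adapted and satisfies Items 2 and 3.
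\end{proof}

\section{The skew Brownian permuton}\label{sec:permuton}

We prove the two assertions of Theorem~\ref{thm:permuton} in turn.

\subsection{The marginals are uniform}

\begin{lem}\label{lem:trans}
Let $(\rho,q)\in(-1,1]\times[0,1]$ and $0<s<t<v<1$. Almost surely, if $Z^{(s)}(t)$ and $Z^{(t)}(v)$ are both negative, or both nonnegative, then so is $Z^{(s)}(v)$. Equivalently, $\prec$ is a.s.\ transitive on $\{s,t,v\}$.
\end{lem}

\begin{proof}
For $\rho=1$, this follows from \eqref{eq:rho1}, because $m(s,v)$ equals $m(s,t)$ or $m(t,v)$.

For $\rho<1$, use Lemma~\ref{lem:equiv} to make $\cE-\cE(s)$ a Brownian motion on $[s,v]$, and work in the filtration $\cF^{(s)}$. By Theorem~\ref{thm:BM}, the process $Z^{(t)}$ is the unique solution started at time $t$ in this filtration as well. Consider the process that follows $Z^{(t)}$ until it first meets $Z^{(s)}$ in $[t,v]$, and follows $Z^{(s)}$ afterwards. Every term of \eqref{eq:sde} is additive over time intervals, so this process is also a solution started at time $t$. It therefore equals $Z^{(t)}$.

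Thus $Z^{(s)}-Z^{(t)}$ stays at zero once it reaches zero. Its value at time $t$ is $Z^{(s)}(t)$. So $Z^{(s)}(t)<0$ implies $Z^{(s)}(v)\le Z^{(t)}(v)$, and $Z^{(s)}(t)\ge0$ implies $Z^{(s)}(v)\ge Z^{(t)}(v)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:permuton}]
By joint measurability, $\mu_{\rho,q}$ is a random probability measure. Its first marginal is uniform by definition. By Lemma~\ref{lem:trans} and Fubini's theorem, a.s.\ the relation $\prec$ is transitive on almost every triple. Fix such a realization, and let $U_0,\dots,U_k$ be independent and uniform on $(0,1)$. These points are a.s.\ totally ordered by $\prec$, and each is equally likely to be the largest. Hence
\[
\int_0^1\varphi(t)^k\,dt=\P(U_i\prec U_0\text{ for }1\le i\le k)=\frac1{k+1}\qquad\text{for all }k\ge1.
\]
A law on $[0,1]$ is determined by its moments, so the second marginal $\varphi_*\Leb$ is uniform.
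\end{proof}

\subsection{The case $\rho=1$ and the biased Brownian separable permuton}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:permuton}]
The biased Brownian separable permuton of parameter $p$ is constructed as follows \cite[Theorem 1.3]{Maa20}. Give the local minima of $e$ independent signs $\sigma'$, equal to $+1$ with probability $p$. For $x<y$, put $x\vartriangleleft y$ if $\sigma'(m(x,y))=+1$, and $y\vartriangleleft x$ otherwise. The permuton is the image of $\Leb$ under $t\mapsto(t,\Leb\{x:x\vartriangleleft t\})$.

Take $\sigma=-\sigma'$ in \eqref{eq:rho1}, which corresponds to $q=1-p$. Then $\prec$ and $\vartriangleleft$ a.s.\ agree on almost every pair, so the two measures coincide.
\end{proof}

\end{document}
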